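\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[letterpaper]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tn}{\widetilde{\mathfrak{n}}}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{On affine structures on solvable Lie algebras\\ and their twisted forms}
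\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a solvable Lie algebra over $\Q$ which has a complete left-symmetric structure, and which has a twisted form with no left-symmetric structure for every quadratic extension of fields of characteristic zero. In particular, the existence of a left-invariant affine structure on a solvable Lie group, complete or not, is not determined by its complexified Lie algebra. The same construction gives a closed solvmanifold which carries an affine structure, although none of its finite covers is homotopy equivalent to a closed complete affine manifold.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Left-invariant affine structures on Lie groups are a main source of closed affine manifolds. A simply connected Lie group has a complete structure of this kind if and only if it acts simply transitively on an affine space by affine transformations. Such a group is solvable \cite{A}, and Milnor \cite{Mi} asked whether every simply connected solvable Lie group arises in this way.

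The question has an algebraic formulation, which makes sense over any field $K$ of characteristic zero. A {\it left-symmetric structure} on a Lie algebra $\fg$ over $K$ is a bilinear product on $\fg$ such that
\begin{itemize}
\item $X\cdot Y-Y\cdot X=[X,Y]$, and
\item $X\cdot(Y\cdot Z)-Y\cdot(X\cdot Z)=[X,Y]\cdot Z$,
\end{itemize}
for $X,Y,Z\in\fg$. It is {\it complete} if all right multiplications $X\mapsto X\cdot Y$ are nilpotent. For $K=\R$, (complete) left-symmetric structures on $\fg$ correspond to (complete) left-invariant affine structures on the simply connected group of $\fg$ (see \cite{H}, \cite{Se} and the survey \cite{Bu2}). If $V$ is a $\fg$--module, a {\it cocycle} is a linear map $c:\fg\rightarrow V$ with $c([X,Y])=Xc(Y)-Yc(X)$. A bijective cocycle defines a left-symmetric structure by
\begin{equation}
X\cdot Y=c^{-1}(Xc(Y)).\label{eq:product}
\end{equation}

Complete structures exist on nilpotent Lie algebras of class at most three \cite{Sch}, and on Lie algebras with an invertible derivation (see \cite{Mi}). Milnor's question was answered in the negative by Benoist \cite{Be}, and further counterexamples were given in \cite{BG} and \cite{Bu1}. These Lie algebras are filiform, and the proofs show that they have no faithful module of dimension $\dim\fg+1$. This excludes complete and incomplete structures at the same time.

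Two basic questions are not decided by these examples. The first is whether existence depends on the form of the Lie algebra: if a real solvable Lie algebra has a (complete) left-symmetric structure after complexification, does it have one over $\R$? The two sufficient conditions above are insensitive to field extensions. For reductive Lie algebras descent fails for topological reasons,\footnote{The Lie algebra $\mathfrak{gl}_3(\C)$ comes from an associative algebra. If $\mathfrak{u}(3)$ had a left-symmetric structure, then $\mathrm{SU}(3)$ would act orthogonally on $\R^9$ with an orbit of dimension $8$, and so would cover the sphere $S^8$.} but simply connected solvable groups are contractible.

The second question is whether a solvable Lie algebra with a left-symmetric structure must have a complete one. This is true for complex nilpotent Lie algebras \cite{Mz}, and the analogous statement for LR-structures is true for all Lie algebras \cite{BDV}. In geometric terms, one asks whether a solvmanifold with an affine structure must have a complete one. As far as we know, both questions have remained open.

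In this paper, we show that both have a negative answer. In Section~\ref{sec:algebras} we glue small metabelian Lie algebras into two nilpotent Lie algebras, and determine their weights with respect to a torus of derivations. In Section~\ref{sec:cocycles} we show that a bijective cocycle compatible with these weights solves an explicit system of equations. The system is inconsistent for the first algebra. For the second it determines a sign, which is reversed by an involution $\tau$. In Section~\ref{sec:forms} we twist by $\tau$ and obtain, for every quadratic extension $L/K$, a solvable Lie algebra over $K$ which has no left-symmetric structure, but has a complete one over $L$ (Theorem~\ref{thm:forms}).

We close with the geometric application. In Section~\ref{sec:manifold} we construct a completely solvable Lie group $G$ with a left-invariant affine structure, and a lattice in $G$ of which no subgroup of finite index is isomorphic to an affine crystallographic group (Theorem~\ref{thm:manifold}). No computer calculation is used.

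The link between complete structures and symmetry is classical. It goes back to \cite{A}, appears as a root decomposition in \cite{Gi}, and is developed for crystallographic groups in \cite{FG}, \cite{GS} and especially \cite{Ba}, where the realization of a polycyclic group is related to that of its unipotent shadow. For finite groups, Eisele \cite{E} pointed out that the scarcity of equivariant bijective cocycles could be used to prove non-existence.\bigskip

\noindent{\bf Notation:} All fields have characteristic zero. All Lie algebras and modules are finite dimensional. We write $\fg_K$ for the extension of scalars of $\fg$ to $K$, and $\fg_\chi$ for a weight space. If $p$ is a function on a set and $U$ is a finite subset, then $p(U):=\sum_{s\in U}p(s)$.

\section{The nilpotent Lie algebras $\fn(\cS)$}
\label{sec:algebras}

The generators of our Lie algebras will be called {\it letters}. A {\it star} $\sigma=(y;s_1,\ldots,s_r)$ is a finite set of letters with a distinguished element $y$, its {\it centre}. The other elements are its {\it leaves}, and they form the set $L(\sigma)$. A {\it substar} of $\sigma$ is a subset which either consists of one letter or contains the centre. A letter may be the centre of one star and a leaf of another.

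For $i=0,\ldots,k$ we take a {\it block} $B_i=\{x_i,y_i,a_i,a_i',b_i,b_i'\}$ of six letters, and the stars
$$\sigma_i=(y_i;\,x_i,a_i,a_i'),\qquad \sigma_i'=(x_i;\,y_i,b_i,b_i').$$
We also take a family $\cC$ of subsets of $B_1\cup\cdots\cup B_k$. Only two choices of $\cS=(k,\cC)$ will be used:
\begin{align*}
\cS_1:&\quad k=1,\quad \cC=\{\sigma_1,\ \sigma_1'\},\\
\cS_3:&\quad k=3,\quad \cC=\{\sigma_i\cup\sigma_l'\mid 1\leqslant i,l\leqslant 3,\ i\neq l\}\cup\big\{\{x_1,x_2,x_3\},\ \{y_1,y_2,y_3\}\big\}.
\end{align*}

Give each $C\in\cC$ a cyclic order, and let $u^+$ denote the successor of $u$ in $C$. For each $C\in\cC$ and $u\in C$ we add two letters $f_{C,u}$ and $f'_{C,u}$. For each triple $j=(e,C,u)$ with $e\in B_0$, $C\in\cC$ and $u\in C$, we add two letters $w_j,d_j$ and two stars
$$\rho_j=(w_j;\,e,d_j,u,f_{C,u},f'_{C,u}),\qquad \rho_j'=(w_j;\,e,d_j,f_{C,u^+},f'_{C,u^+}).$$
The letters $d_j$, $f_{C,u}$ and $f'_{C,u}$ are called {\it auxiliary}. From now on, a star means one of the $\sigma_i,\sigma_i',\rho_j,\rho_j'$. Every letter other than the $w_j$ is a leaf of some star.

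Since $\rho_j$ and $\rho_j'$ meet each block in at most one letter, the stars overlap as follows.
\begin{itemize}
\item[(S1)] Let $U$ be a substar of some star, with $|U|\geqslant2$, and suppose that $U$ is contained in a second star. Then either $U=\{x_i,y_i\}$ and the stars containing $U$ are $\sigma_i,\sigma_i'$, or $w_j\in U\subseteq\{w_j,e,d_j\}$ and the stars containing $U$ are $\rho_j,\rho_j'$. In both cases $U$ is a substar of both stars.
\item[(S2)] In particular, if $x\in L(\sigma)$, then $\sigma$ is the only star containing $\sigma\setminus\{x\}$.
\end{itemize}

For a star $\sigma$ with centre $y$, let $\fn_\sigma$ be the $\Q$--vector space with basis
$$\{x\mid x\in L(\sigma)\}\cup\{y_U\mid U\subseteq L(\sigma)\},\qquad y_\emptyset=y.$$
We set $[x,y_U]=-[y_U,x]=y_{U\cup\{x\}}$ for $x\notin U$, and let all other brackets of basis elements be zero. The leaves act by commuting operators on the span of the $y_U$, so $\fn_\sigma$ is a nilpotent Lie algebra. It is multigraded by the letters, and its nonzero components correspond to the substars of $\sigma$.

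We identify a letter $s$ with the element of $\prod_\sigma\fn_\sigma$ whose $\sigma$--component is $s$ if $s\in\sigma$, and $0$ otherwise. Let $\tn$ be the subalgebra generated by the letters. Then
$$\tn=\bigoplus_U\tn_U,\qquad \dim\tn_U=1,$$
where $U$ runs over the sets which are substars of some star. Indeed, by (S1) the dimension is in question only for $U=\{w_j,e,d_j\}$, and a Lie monomial in these letters is computed by the same rule in $\fn_{\rho_j}$ and in $\fn_{\rho_j'}$.

For a star $\sigma$ with centre $y$ and for $x\in L(\sigma)$, set $z_\sigma=y_{L(\sigma)}$ and $x^\sigma=y_{L(\sigma)\setminus\{x\}}$. By (S2), these elements of $\fn_\sigma$ belong to $\tn$. The $z_\sigma$ are central, $[x,x^\sigma]=z_\sigma$, and $[s,x^\sigma]=0$ for every letter $s\neq x$. Hence
$$I=\mathrm{span}\{z_\sigma-z_{\sigma'}\}+\mathrm{span}\{x^\sigma-x^{\sigma'}\mid x\in L(\sigma)\cap L(\sigma')\}$$
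is an ideal of $\tn$, where $\sigma,\sigma'$ run over all stars. We define
$$\fn=\fn(\cS):=\tn/I.$$
Let $z\neq0$ be the common image of the $z_\sigma$, and let $x^\vee$ be the common image of the $x^\sigma$.

Let $\ft$ be the space of functions $h$ from the set of letters to $\Q$ such that $h(\sigma)=0$ for every star $\sigma$. An element $h\in\ft$ acts as a derivation of $\tn$, multiplying $\tn_U$ by $h(U)$. We regard letters as linear forms on $\ft$. Then $z_\sigma$ has weight $0$ and $x^\sigma$ has weight $-x$, so $\ft$ acts on $\fn$.

\begin{definition}
A pair $\{s,s'\}$ of distinct letters is {\it special} if either
\begin{enumerate}
\item[(a)] $s$ and $s'$ are leaves of one star, or
\item[(b)] $\{s,s'\}=\{x_i,y_i\}$, or $\{s,s'\}=\{w_j,e\}$ with $j=(e,C,u)$.
\end{enumerate}
\end{definition}

By (S1), a pair of type (a) is not a substar of any star, so $[s,s']=0$ in this case.

\begin{lemma}
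\label{lem:weights}
Every letter has nonzero weight, and $\fn_0=\Q z$. If $\{s,s'\}$ is special, then $s+s'\neq0$ in $\ft^*$ and $\fn_{s+s'}=\Q[s,s']$.
\end{lemma}
\begin{proof}
Let $h$ be a function on the blocks with $h(\sigma_i)=h(\sigma_i')=0$ for all $i$, and $h(C)=0$ for all $C\in\cC$. Then $h$ extends to an element of $\ft$. To see this, put $h(d_j)=h(f'_{C,u})=0$, solve $h(f_{C,u^+})=h(f_{C,u})+h(u)$ around each cycle $C$, and put $h(w_j)=-h(e)-h(f_{C,u^+})$.

Let $P_i\subseteq\ft^*$ be the span of $B_i$. For both choices of $\cS$, it follows that $P_i$ has basis $x_i,y_i,a_i,b_i$, with
$$a_i'=-x_i-y_i-a_i,\qquad b_i'=-x_i-y_i-b_i,$$
and that
\begin{equation}
P_0\cap(P_1+\cdots+P_k)=0,\qquad P_i\cap P_l=0\quad(i\neq l).\label{eq:indep}
\end{equation}
We will also use the following elements of $\ft$, each of which is zero on the letters not mentioned:
\begin{itemize}
\item $\nu$ is $1$ on every auxiliary letter and $-3$ on every $w_j$;
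\item $\delta_j$ is $1$ on $d_j$ and $-1$ on $w_j$;
\item $\eta_{C,u}$ is $1$ on $f_{C,u}$ and $-1$ on $f'_{C,u}$.
\end{itemize}
In particular, every letter has nonzero weight. It remains to find the substars $U$ of weight $0$ or $s+s'$. We consider three cases.

Case I: $\{s,s'\}=\{w_j,e\}$. Evaluating at $\delta_j$ shows that $s+s'\neq0$ and that $w_j\in U$. Evaluating at $\nu$ shows that $U$ has no auxiliary letter. Thus $U\subseteq\{w_j,e,u\}$, and $U=\{w_j,e\}$ by (\ref{eq:indep}).

Case II: $s,s'$ are leaves of one star and $s$ is auxiliary. Then $\nu(s)+\nu(s')>0$. The only substars with $\nu(U)>0$ are the single auxiliary letters. So if $U$ exists, it is an auxiliary letter and $s'$ lies in a block. The $\delta_j$ and $\eta_{C,u}$ vanish on the blocks and separate the auxiliary letters. Hence $U=\{s\}$ and $s'$ has weight zero, which is false.

Case III: $s$ and $s'$ lie in blocks. Then $\nu(U)=0$. The substars with $\nu(U)=0$ are the substars of the $\sigma_i$ and $\sigma_i'$, and the sets obtained from $\rho_j$ or $\rho_j'$ by deleting a subset of $\{e,u\}$. The whole stars have weight $0$. Each of the others has one of the nonzero weights $\pm s''$ (with $s''$ in a block), $-e-u$, or
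\begin{equation}
x_i+y_i,\quad y_i+a_i,\quad -x_i-a_i,\quad x_i+b_i,\quad -y_i-b_i,\label{eq:list}
\end{equation}
where (\ref{eq:list}) lists the five two-letter substars in $B_i$. This proves $\fn_0=\Q z$, and shows that $\{x_i,y_i\}$ is the only substar of weight $x_i+y_i$. The remaining special pairs have the nonzero weights
$$e+u,\quad x_i+a_i,\quad -y_i-a_i,\quad y_i+b_i,\quad -x_i-b_i,\quad -x_i-y_i.$$
By (\ref{eq:indep}), and because no two letters of $B_0$ have opposite weights, none of these is the weight of a substar.
\end{proof}

\begin{remark}
\label{rmk:tau}
For $\cS=\cS_3$, consider the involution
$$\tau:\quad x_i\leftrightarrow y_i,\quad a_i\leftrightarrow b_i,\quad a_i'\leftrightarrow b_i'\qquad(i=0,\ldots,3).$$
It exchanges $\sigma_i$ and $\sigma_i'$, and it permutes $\cC$ without fixed points. We choose the cyclic orders so that $\tau$ respects them. Then $\tau$ acts on the remaining letters through their indices, and it permutes the stars. It induces an involution of $\fn(\cS_3)$ which normalizes $\ft$, with $\tau(z)=z$ and $\tau(x^\vee)=\tau(x)^\vee$.
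\end{remark}

\section{Cocycles of $\fn(\cS)$}
\label{sec:cocycles}

Let $p$ be a function on the set of letters other than the $w_j$. For a star $\sigma$ with centre $y$, we define a function $m_\sigma$ on $\sigma$ by
\begin{equation}
m_\sigma(x)=p(x)\quad(x\in L(\sigma)),\qquad m_\sigma(y)=1-p(L(\sigma)).\label{eq:mass}
\end{equation}
Thus $m_\sigma(\sigma)=1$. Note that $m_\sigma(y)$ need not equal $p(y)$ when $y$ is a leaf of another star. We first extract such a function $p$ from a module, and then construct modules from such functions.

\begin{definition}
A vector $v$ in an $\fn_K$--module is {\it admissible} if $zv\neq0$ and $ss'v\in K[s,s']v$ whenever $\{s,s'\}$ is special.
\end{definition}

For an admissible vector $v$, we choose a linear form $\varepsilon$ on the module with $\varepsilon(zv)=1$, and set
\begin{equation}
p(x)=-\varepsilon(x^\vee xv).\label{eq:p}
\end{equation}

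\begin{lemma}
\label{lem:ratio}
For each special pair $\{s,s'\}$ of type (b), there is $\theta\in K$ such that $(m_\sigma(s),m_\sigma(s'))$ is a multiple of $(1-\theta,\theta)$ for both stars $\sigma$ containing the pair.
\end{lemma}
\begin{proof}
Let $\sigma$ be a star with centre $y$, and let $L=L(\sigma)$. For $U\subseteq L$, let $x_U$ be the product of the commuting operators $x\in U$. The element $y_U$ acts as
$$\sum_{U'\subseteq U}(-1)^{|U'|}\,x_{U\setminus U'}\,y\,x_{U'}.$$
By admissibility, $x_{U'}v=0$ when $|U'|\geqslant2$. Hence
$$zv=x_Lyv-\sum_{x\in L}x_{L\setminus\{x\}}\,yxv,\qquad x^\vee xv=x_{L\setminus\{x\}}\,yxv\quad(x\in L).$$
Applying $\varepsilon$, we obtain for every $x\in L$
\begin{equation}
m_\sigma(x)=-\varepsilon(x_{L\setminus\{x\}}\,yxv),\qquad m_\sigma(y)=\varepsilon(x_{L\setminus\{x\}}\,xyv).\label{eq:massformula}
\end{equation}
Now write $ss'v=\theta[s,s']v$, so that $s'sv=(\theta-1)[s,s']v$. In each star containing $\{s,s'\}$, one of the two letters is the centre and the other is a leaf. In either case the assertion follows from (\ref{eq:massformula}).
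\end{proof}

\begin{proposition}
\label{prop:obstruction}\quad
\begin{enumerate}
\item[(i)] No $\fn(\cS_1)_K$--module has an admissible vector.
\item[(ii)] If $v$ is an admissible vector of an $\fn(\cS_3)_K$--module, then $p(\sigma_1)=-p(\sigma_1')\in\{1,-1\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $v$ be admissible, for either choice of $\cS$. Put $\alpha_i=p(\sigma_i)$ and $\beta_i=p(\sigma_i')$. The values of $m_{\sigma_i}$ and of $m_{\sigma_i'}$ on $(x_i,y_i)$ are
\begin{equation}
\big(p(x_i),\ 1-\alpha_i+p(y_i)\big)\quad\text{and}\quad\big(1-\beta_i+p(x_i),\ p(y_i)\big).\label{eq:twovectors}
\end{equation}
If $p$ vanished on $B_0$, these vectors would be $(0,1)$ and $(1,0)$ for $i=0$, contrary to Lemma~\ref{lem:ratio}. So there is $e\in B_0$ with $p(e)\neq0$.

For $j=(e,C,u)$, Lemma~\ref{lem:ratio} applied to $\{w_j,e\}$ gives $m_{\rho_j}(w_j)=m_{\rho_j'}(w_j)$, that is,
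$$p(u)+p(f_{C,u})+p(f'_{C,u})=p(f_{C,u^+})+p(f'_{C,u^+}).$$
Summing over $u\in C$, we obtain
\begin{equation}
p(C)=0\qquad\text{for all }C\in\cC.\label{eq:linear}
\end{equation}

(i) Here (\ref{eq:linear}) says that $\alpha_1=\beta_1=0$. For $i=1$, the two vectors (\ref{eq:twovectors}) are then distinct and have the same sum of coordinates. They cannot both be multiples of $(1-\theta,\theta)$.

(ii) Here $\alpha_i+\beta_l=0$ for distinct $i,l\in\{1,2,3\}$. So there is $\alpha\in K$ with $\alpha_i=\alpha$ and $\beta_i=-\alpha$ for $i=1,2,3$. The determinant of the vectors (\ref{eq:twovectors}) vanishes, which gives
$$(1-\alpha^2)+(1-\alpha)p(x_i)+(1+\alpha)p(y_i)=0.$$
Summing over $i=1,2,3$ and using (\ref{eq:linear}) again, we obtain $3(1-\alpha^2)=0$.
\end{proof}

We turn to existence. On each $\fn_\sigma$ we use a derivation as a cocycle, as in the classical construction (see \cite{Sch} and \cite{Mi}), and then glue. We call a $\Q$--valued function $p$ {\it regular} if $p(U)\neq1$ for every star $\sigma$ and every proper subset $U$ of $L(\sigma)$. Equivalently, $m_\sigma(U)\neq0$ for every substar $U$ of $\sigma$ with $|U|\geqslant2$.

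\begin{lemma}
\label{lem:module}
Let $p$ be regular, and suppose that $m_{\rho_j}$ and $m_{\rho_j'}$ are proportional on $\{w_j,e,d_j\}$ for every $j$. Let $J$ be the set of $i$ such that $m_{\sigma_i}$ and $m_{\sigma_i'}$ are not proportional on $\{x_i,y_i\}$. Then there are a $\ft^*$--graded $\fn$--module $V$ and an injective weight-preserving cocycle $c:\fn\rightarrow V$ such that $V/c(\fn)$ has a basis of vectors of weights $x_i+y_i$, $i\in J$. If $J=\emptyset$, then $X\mapsto c^{-1}(X\xi)$ is nilpotent for every $\xi\in V$.
\end{lemma}
\begin{proof}
Let $D_\sigma$ be the derivation of $\fn_\sigma$ which multiplies the component of multidegree $U$ by $m_\sigma(U)$. Let $X_\sigma$ denote the $\sigma$--component of $X\in\tn$. Consider the multigraded $\tn$--module and the cocycle
$$M=\tn/[\tn,\tn]\oplus\bigoplus_\sigma\fn_\sigma,\qquad \tc(X)=\big(X+[\tn,\tn],\ (D_\sigma X_\sigma)_\sigma\big),$$
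where the action is trivial on the first summand and adjoint on the others. By regularity, $\tc$ is injective. We claim that
$$\widetilde{V}=\tc(\tn)+\sum_{i\in J}M_{\{x_i,y_i\}}$$
is a submodule.

Let $X\in\tn_{U'}$ and $Y\in\tn_{U''}$. The $\sigma$--component of $X\tc(Y)$ is zero unless $[X,Y]_\sigma\neq0$, in which case it is $m_\sigma(U'')[X,Y]_\sigma$. We may therefore assume that $U=U'\sqcup U''$ is a substar. Unless $U=\{x_i,y_i\}$ with $i\in J$, the hypotheses and (S1) show that $m_\sigma(U'')/m_\sigma(U)$ is the same for all stars $\sigma\supseteq U$. Then $X\tc(Y)$ is a multiple of $\tc([X,Y])$. In the excluded case it lies in $M_U\subseteq\widetilde V$. Finally, a substar $U$ which properly contains $\{x_i,y_i\}$ lies in only one star, so that $M_U=\tc(\tn_U)$. This proves the claim.

We have $\tc(z_\sigma)=z_\sigma$ and $\tc(x^\sigma)=(1-p(x))x^\sigma$, with $p(x)\neq1$. Hence $\tc(I)$ is the subspace $I$ of $\bigoplus_\sigma\fn_\sigma$, which is a submodule. The $z_\sigma$ act as zero on $M$. The element $x^\sigma-x^{\sigma'}$ kills all components of $\widetilde{V}$ except $\widetilde{V}_{\{x\}}=\Q\,\tc(x)$, and
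$$(x^\sigma-x^{\sigma'})\,\tc(x)=-p(x)(z_\sigma-z_{\sigma'})\in\tc(I).$$
Therefore $V=\widetilde{V}/\tc(I)$ is a $\ft^*$--graded $\fn$--module, and $\tc$ induces an injective cocycle $c$. Since $\dim M_{\{x_i,y_i\}}=2$, the cokernel is as stated.

If $J=\emptyset$ and $\xi\in\widetilde{V}$, the map $X\mapsto\tc^{\,-1}(X\xi)$ increases the number of letters. So it is nilpotent, and the same holds for the induced map on $\fn$.
\end{proof}

\begin{proposition}
\label{prop:existence}
The hypotheses of Lemma~\ref{lem:module} can be satisfied with $J=\emptyset$ for $\cS_3$, and with either $J=\{0\}$ or $J=\{1\}$ for $\cS_1$.
\end{proposition}
\begin{proof}
We first define $p$ on the blocks. For $\cS_3$ we use the following values.
\begin{center}
\begin{tabular}{c|cccc}
&$x_i$&$y_i$&$a_i,a_i'$&$b_i,b_i'$\\\hline
$i=0$&$1/4$&$1/4$&$1/4$&$1/4$\\
$i=1,2$&$2$&$0$&$-1/2$&$-3/2$\\
$i=3$&$-4$&$0$&$5/2$&$3/2$
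\end{tabular}
\end{center}
Then $p(\sigma_i)=1$ and $p(\sigma_i')=-1$ for $i\geqslant1$, and (\ref{eq:linear}) holds. The two vectors (\ref{eq:twovectors}) are equal for $i=0$, and both have second coordinate zero for $i\geqslant1$. Thus $J=\emptyset$.

For $\cS_1$, we let $p$ be $0$ on one block $B_i$ and $1/4$ on the other. Then $J=\{i\}$, and (\ref{eq:linear}) holds if $i=1$.

In all three cases, no sum of one or two leaves of $\sigma_i$ or of $\sigma_i'$ has value $1$, and $p(e)+p(u)\neq1$ for $e\in B_0$ and $u$ in another block. We now put
$$p(d_j)=0,\qquad p(f_{C,u})=\lambda+r_{C,u},\qquad p(f'_{C,u})=\lambda.$$
If (\ref{eq:linear}) holds, we choose the $r_{C,u}$ so that $r_{C,u^+}=r_{C,u}+p(u)$. Then $m_{\rho_j}$ and $m_{\rho_j'}$ agree on $\{w_j,e,d_j\}$. In the remaining case $p$ vanishes on $B_0$, and we take $r_{C,u}=0$. Then both functions vanish on $e$ and $d_j$, so they are proportional. For large $\lambda\in\Q$, the function $p$ is regular.
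\end{proof}

The next lemma shows that a torus can make up for a small cokernel.

\begin{lemma}
\label{lem:torus}
Let $\fa$ be an abelian Lie algebra of simultaneously diagonalizable derivations of a Lie algebra $\fm$ over $K$. Let $V$ be an $\fa^*$--graded $\fm$--module and $c:\fm\rightarrow V$ an injective weight-preserving cocycle. Suppose that $c(\fm)$ has a complement $W$ with a basis $\xi_1,\ldots,\xi_r$ of weight vectors whose weights $\chi_1,\ldots,\chi_r$ are linearly independent. Then $\fa\ltimes\fm$ has a left-symmetric structure. If $r=0$ and the maps $X\mapsto c^{-1}(X\xi)$, $\xi\in V$, are nilpotent, then it has a complete one.
\end{lemma}
\begin{proof}
Let $\fa_0=\bigcap_i\ker\chi_i$, and choose a projection $q:\fa\rightarrow\fa_0$. We let $\fa$ act on $V$ through the grading, and regard $\fa_0$ as a trivial module. For $\lambda\in K$, the formula
$$c_\lambda(h+X)=q(h)+c(X)+\lambda(h+X)(\xi_1+\cdots+\xi_r)$$
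defines a cocycle $\fa\ltimes\fm\rightarrow\fa_0\oplus V$. For $\lambda\neq0$, it maps $\fa$ bijectively onto $\fa_0\oplus W$. The induced map $\fm\rightarrow V/W$ is bijective for $\lambda=0$, and hence for all but finitely many $\lambda$. So some $c_\lambda$ is bijective, and (\ref{eq:product}) applies.

Under the additional hypothesis, each right multiplication has image in $\fm$ and is nilpotent on $\fm$. So the structure is complete.
\end{proof}

\section{Twisted forms without affine structures}
\label{sec:forms}

In this section $\fn=\fn(\cS_3)$. An arbitrary left-symmetric structure need not respect weights. We will see that it fails to do so by a bounded amount, and so we take many copies of $\fn$.

Let $\fm=\fn^{613}$, on which $\ft^{613}$ acts factor by factor and $\tau$ acts diagonally. Let $\Sigma\subseteq(\ft^*)^{613}$ consist of the weights of $\fm$, which include $0$, and of the weights $s+s'$ of the special pairs in all factors. We choose $h\in\ft^{613}$ such that
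\begin{equation}
\text{evaluation at $h$ is injective on the finite set }\Sigma-\Sigma.\label{eq:generic}
\end{equation}
Put
$$\fa=\Q h+\Q\tau(h),\qquad \fg=\fa\ltimes\fm.$$
This is a solvable Lie algebra with an involution $\tau$. No letter vanishes at $h$, so $[\fg,\fg]=\fm$.

Let $L/K$ be a quadratic field extension with nontrivial automorphism $\gamma$. The Galois cocycle $\gamma\mapsto\tau$ defines the twisted form
$$\fg(L/K)=\{X\in\fg\otimes_\Q L\mid(\tau\otimes\gamma)(X)=X\}.$$
It is a Lie algebra over $K$ with $\fg(L/K)\otimes_KL=\fg_L$ (see \cite[III.1]{S}).

We need a version of the standard construction of a cross-section for the orbits of a unipotent group (cf. \cite[3.1]{CG}).

\begin{lemma}
\label{lem:section}
Let a Lie algebra $\mathfrak{u}$ act by nilpotent operators on $\hV$, and let $N$ be the group of their exponentials. Put $F_i=\mathfrak{u}^i\hV$. Let $v\in\hV$, and let $W\subseteq\hV$ be a subspace such that
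\begin{equation}
F_i=(W\cap F_i)+(\mathfrak{u}v\cap F_i)+F_{i+1}\qquad\text{for all }i\geqslant0.\label{eq:transversal}
\end{equation}
Then there is $v'\in Nv\cap W$, and $\hV=W+\mathfrak{u}v'$.
\end{lemma}
\begin{proof}
For $g\in N$ we have $\mathfrak{u}(gv)=g(\mathfrak{u}v)$, and $g$ acts trivially on each $F_i/F_{i+1}$. So (\ref{eq:transversal}) holds for every point of $Nv$. Since $F_i=0$ for large $i$, the last assertion holds for every such point.

Suppose that $v_i\in Nv$ lies in $W+F_i$. By (\ref{eq:transversal}), there is $X\in\mathfrak{u}$ with $Xv_i\in F_i$ and $v_i-Xv_i\in W+F_{i+1}$. Then $v_{i+1}=\exp(-X)v_i$ lies in $W+F_{i+1}$. Starting from $v_0=v$, we reach a point of $W$.
\end{proof}

\begin{theorem}
\label{thm:forms}
The solvable Lie algebra $\fg$ has a complete left-symmetric structure over $\Q$. For every quadratic extension $L/K$ of fields of characteristic zero, its twisted form $\fg(L/K)$ has no left-symmetric structure.
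\end{theorem}
\begin{proof}
For the first assertion, take the direct sum of $613$ copies of the bijective cocycle given by Lemma~\ref{lem:module} and Proposition~\ref{prop:existence}, and apply Lemma~\ref{lem:torus}.

Suppose that $\fg'=\fg(L/K)$ has a left-symmetric structure. Then $\hV=\fg'\oplus Kv$ is a $\fg'$--module, with $X(Y+\lambda v)=X\cdot Y+\lambda X$. The map $X\mapsto Xv$ is injective. By Lie's theorem, $\fm'=[\fg',\fg']$ acts by nilpotent operators. The subspace $\fm'v$ has codimension $\dim\fa+1\leqslant3$.

Over an algebraic closure $\overline{K}\supseteq L$, we identify $\fg'$ with $\fg$ and decompose $\hV$ into generalized weight spaces $\hV_\chi$ for $\fa$. For a set $\Omega$ of weights, we write $\hV_\Omega=\bigoplus_{\chi\in\Omega}\h V_\chi$.

{\it Step 1: moving $v$ into a few weight spaces.} We use Lemma~\ref{lem:section} with $\mathfrak{u}=\fm'$. The $F_i$ are stable under $\fa$, and the quotients $F_i/((\mathfrak{u}v\cap F_i)+F_{i+1})$ have total dimension at most $3$. So there is a set $\Omega_0$ of at most three weights such that (\ref{eq:transversal}) holds over $\overline{K}$ for $W=\hV_{\Omega_0}$. The lemma gives $\hV=\hV_{\Omega_0}+\fm\hV_{\Omega_0}$. Hence the weights of $\hV$ lie in at most three cosets of the subgroup $\fa_L^*$ of $\fa_{\overline{K}}^*$.

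The group $\mathrm{Gal}(\overline{K}/L)$ permutes these weights and fixes $\fa_L^*$ pointwise. If an element sends a weight $\chi$ to $\chi+\psi$ with $\psi\in\fa_L^*$, then its $n$-th power sends $\chi$ to $\chi+n\psi$, so $\psi=0$. Thus each weight has at most three conjugates over $L$, and at most six over $K$.

Let $\Omega$ be the set of all conjugates over $K$ of the elements of $\Omega_0$. Then $|\Omega|\leqslant18$, the subspace $\hV_\Omega$ is defined over $K$, and it satisfies (\ref{eq:transversal}). Applying Lemma~\ref{lem:section} over $K$, we obtain a $K$--rational vector $v'$ with
\begin{equation}
v'\in\hV_\Omega,\qquad \hV=\hV_\Omega+\fm v'.\label{eq:span}
\end{equation}
Since $v'\in Nv$, the map $X\mapsto Xv'$ is injective on $\fm$.

{\it Step 2: $v'$ is admissible for one factor of $\fm$.} Call a factor {\it bad} if there are a weight $\pi$ of one of its special pairs, a weight $\psi\neq\pi$ of $\fm$ under $\ft^{613}$, and $\chi,\chi'\in\Omega$, such that
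$$(\pi-\psi)|_{\fa}=\chi'-\chi.$$
By (\ref{eq:generic}), we then have $\chi\neq\chi'$, and $(\chi,\chi')$ determines $\pi-\psi\in(\ft^*)^{613}$. This element has at most two nonzero components. Its component in the bad factor is nonzero, because $\pi\neq0$ and $\pi\neq\psi$. Hence there are at most $2\cdot18\cdot17=612$ bad factors.

Fix a factor $\fn$ which is not bad, and a special pair $\{s,s'\}$ in it, of weight $\pi$. Consider the projection of $\hV$ onto
$$E=\bigoplus_{\chi\in\Omega}\hV_{\pi|_\fa+\chi}$$
along the other generalized weight spaces. It kills $\fm_\psi v'$ for every $\psi\neq\pi$. Taking $\psi=0$ in the definition of a bad factor, we see that it also kills $\hV_\Omega$. By (\ref{eq:span}) and Lemma~\ref{lem:weights},
$$E=\fm_\pi v'=\overline{K}[s,s']v'.$$
As $ss'v'\in E$ and $zv'\neq0$, the vector $v'$ is admissible for this factor.

{\it Step 3: the Galois action.} Since $\tau(z)=z$, the element $z$ lies in $\fg'$. So we may choose a $K$--rational linear form $\varepsilon$ with $\varepsilon(zv')=1$. The function $p$ defined by (\ref{eq:p}), with $v'$ in place of $v$, takes values in $L$. On $\fg'\otimes_KL=\fg_L$, the automorphism $\gamma$ acts as $\tau\otimes\gamma$. By Remark~\ref{rmk:tau}, it follows that $\gamma(p(x))=p(\tau(x))$. Therefore
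$$\gamma(p(\sigma_1))=p(\sigma_1').$$
This is impossible, since $p(\sigma_1)=-p(\sigma_1')\in\{1,-1\}$ by Proposition~\ref{prop:obstruction}(ii).
\end{proof}

\begin{remark}
Take $L/K=\C/\R$. We obtain two simply connected solvable Lie groups with isomorphic complexified Lie algebras, of which one acts simply transitively on an affine space and the other has no left-invariant affine structure. Taking $L/K=\Q(\sqrt2)/\Q$, we obtain a rational solvable Lie algebra which has a complete left-symmetric structure over $\R$, and no left-symmetric structure over $\Q$.
\end{remark}

\section{A solvmanifold with only incomplete affine structures}
\label{sec:manifold}

Recall that an {\it affine crystallographic group} is a group of affine transformations of some $\R^d$ which acts properly discontinuously and cocompactly. The fundamental group of a closed complete affine manifold is such a group. We use two results of Mal'cev (see \cite[Chapter~II]{R}). A discrete subgroup of a simply connected nilpotent Lie group is a lattice if its image spans the abelianization. A homomorphism from such a lattice to a simply connected nilpotent Lie group extends uniquely to a homomorphism of Lie groups.

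In this section $\fn=\fn(\cS_1)$, and we put
$$\fm=\fn_\R^3,\qquad \fa=\{(h_1,h_2,h_3)\in\ft_\R^3\mid h_1+h_2+h_3=0\},\qquad \fg=\fa\ltimes\fm.$$
Let $N$ and $G=\fa\ltimes N$ be the simply connected groups of $\fm$ and $\fg$. For $\chi\in\ft^*$, let $\chi^{(l)}\in\fa^*$ be given by $\chi^{(l)}(h_1,h_2,h_3)=\chi(h_l)$. Any two of the $h_l$ can be chosen freely. So for $l\neq l'$, the equality $\chi^{(l)}=\psi^{(l')}$ holds only if $\chi=\psi=0$. By Lemma~\ref{lem:weights}, we have $\fg_0=\fa\oplus(\R z)^3$, and
\begin{equation}
\fg_{(s+s')^{(1)}}=\R[s,s']\label{eq:firstfactor}
\end{equation}
for each special pair $\{s,s'\}$ of the first factor.

The group $G$ has a lattice. Let $F$ be a totally real cubic field with ring of integers $\mathcal{O}$, and identify $\fm$ with $(\fn\otimes_\Q F)\otimes_\Q\R$. Let $\fn_\Z$ be the $\Z$--span of a basis of $\fn$ consisting of weight vectors. By the Campbell--Hausdorff formula, there is an integer $n>0$ such that $\Lambda=\exp(n\,\fn_\Z\otimes\mathcal{O})$ is a lattice in $N$. Let $A\subseteq\fa$ be generated by the elements
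$$(\log\mu_1\cdot h,\ \log\mu_2\cdot h,\ \log\mu_3\cdot h),$$
where $h\in\ft$ is integer valued and $\mu_1,\mu_2,\mu_3$ are the conjugates of a totally positive unit $\mu\in\mathcal{O}$. By Dirichlet's unit theorem, $A$ is a lattice in $\fa$. The displayed element acts on $\fn_\chi\otimes F$ as multiplication by $\mu^{\chi(h)}$, so $A$ preserves $\Lambda$. Hence
$$\Gamma=A\ltimes\Lambda$$
is a torsion-free cocompact lattice in $G$.

\begin{theorem}
\label{thm:manifold}
The completely solvable Lie group $G$ has a left-invariant affine structure, and so $\Gamma\backslash G$ is a closed affine manifold. No subgroup of finite index in $\Gamma$ is isomorphic to an affine crystallographic group. In particular, $\fg$ has a left-symmetric structure but no complete one, and no finite cover of $\Gamma\backslash G$ is homotopy equivalent to a closed complete affine manifold.
\end{theorem}
\begin{proof}
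Apply Lemma~\ref{lem:module} and Proposition~\ref{prop:existence} with $J=\{0\}$ on the first two factors of $\fm$, and with $J=\{1\}$ on the third. The direct sum of the three cocycles has a cokernel with weights
$$(x_0+y_0)^{(1)},\qquad (x_0+y_0)^{(2)},\qquad (x_1+y_1)^{(3)}.$$
These are linearly independent on $\fa$, because $x_0+y_0$ and $x_1+y_1$ are linearly independent by (\ref{eq:indep}). By Lemma~\ref{lem:torus}, $\fg$ has a left-symmetric structure.

Suppose now that a subgroup $\Gamma'$ of finite index has an affine crystallographic action $\varphi$ on $\R^d$. The closed aspherical manifolds $\Gamma'\backslash\R^d$ and $\Gamma'\backslash G$ are homotopy equivalent, so $d=\dim\fg$. We view $\R^d$ as an affine hyperplane $H$ in $\hV=\R^{d+1}$, and $\varphi$ as a linear representation on $\hV$. By the Lie--Kolchin theorem, we may shrink $\Gamma'$ so that $\varphi(\Gamma')$ is triangularizable over $\C$. Then $\Delta=[\Gamma',\Gamma']\subseteq N$ acts by unipotent transformations.

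The lattice $A'=A\cap\Gamma'$ contains an element on which no $s^{(l)}$ vanishes, where $s$ runs over the letters. The commutators of this element with $\Gamma'\cap N$ span $N/[N,N]$. So $\Delta$ is a lattice in $N$, and $\varphi|_\Delta$ extends to a homomorphism from $N$ to the Zariski closure of $\varphi(\Delta)$. By uniqueness, this extension is equivariant for conjugation by $A'$. Since $\Delta$ is cocompact in $N$, the group $N$ acts properly on $H$. It has no nontrivial compact subgroup, so it acts freely. Thus $X\mapsto Xv$ is injective on $\fm$ for every $v\in H$.

For $\chi\in\fa^*$, let $\hV_\chi$ be the generalized eigenspace of $A'$ for the character $a\mapsto e^{\chi(a)}$. These characters are distinct, and $\fm_\psi\hV_\chi\subseteq\hV_{\chi+\psi}$. The linear form defining $H$ is invariant, so $H_0=H\cap\hV_0$ is a nonempty affine subspace. Fix $v\in H_0$. For $\chi\neq0$, we have
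\begin{equation}
\hV_\chi\supseteq\fg_\chi v,\qquad \dim\fg_\chi v=\dim\fg_\chi.\label{eq:inclusion}
\end{equation}
On the other hand, the group $A'\times\big(\Delta\cap\exp((\R z)^3)\big)$ is free abelian of rank $\dim\fg_0$, and it acts properly discontinuously on $H_0$. Hence $\dim H_0\geqslant\dim\fg_0$, that is, $\dim\hV_0\geqslant\dim\fg_0+1$. Since $\dim\hV=\dim\fg+1$, equality holds in (\ref{eq:inclusion}) for every $\chi\neq0$.

By (\ref{eq:firstfactor}), it follows that $ss'v\in\R[s,s']v$ for every special pair of the first factor. Also $zv\neq0$. So $v$ is admissible, which contradicts Proposition~\ref{prop:obstruction}(i).

Finally, a complete left-symmetric structure on $\fg$ would give a simply transitive affine action of $G$, and hence an affine crystallographic action of $\Gamma$.
\end{proof}

\begin{remark}
The abelian algebra $\fa$ plays an essential part in both theorems, and we have made no attempt to minimize dimensions. Our results do not decide whether the existence of a left-symmetric structure on a {\it nilpotent} real Lie algebra is determined by its complexification.
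\end{remark}

\begin{thebibliography}{BDV}

\bibitem[A]{A} L. Auslander, {\it Simply transitive groups of affine motions}, Amer. J. Math. {\bf 99} (1977), 809--826.

\bibitem[Ba]{Ba} O. Baues, {\it Deformation spaces for affine crystallographic groups}, arXiv:0809.0829.

\bibitem[Be]{Be} Y. Benoist, {\it Une nilvari\'et\'e non affine}, J. Differential Geom. {\bf 41} (1995), 21--52.

\bibitem[Bu1]{Bu1} D. Burde, {\it Affine structures on nilmanifolds}, Internat. J. Math. {\bf 7} (1996), 599--616.

\bibitem[Bu2]{Bu2} D. Burde, {\it Left-symmetric algebras, or pre-Lie algebras in geometry and physics}, arXiv:math-ph/0509016.

\bibitem[BDV]{BDV} D. Burde, K. Dekimpe and K. Vercammen, {\it Complete LR-structures on solvable Lie algebras}, arXiv:0906.1151.

\bibitem[BG]{BG} D. Burde and F. Grunewald, {\it Modules for certain Lie algebras of maximal class}, J. Pure Appl. Algebra {\bf 99} (1995), 239--254.

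\bibitem[CG]{CG} L. Corwin and F. P. Greenleaf, {\it Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem[E]{E} F. Eisele, {\it On the IYB-property in some solvable groups}, arXiv:1304.2063.

\bibitem[FG]{FG} D. Fried and W. M. Goldman, {\it Three-dimensional affine crystallographic groups}, Adv. Math. {\bf 47} (1983), 1--49.

\bibitem[Gi]{Gi} V. M. Gichev, {\it On complete affine structures in Lie groups}, arXiv:math/0512558.

\bibitem[GS]{GS} F. Grunewald and D. Segal, {\it On affine crystallographic groups}, J. Differential Geom. {\bf 40} (1994), 563--594.

\bibitem[H]{H} J. Helmstetter, {\it Radical d'une alg\`ebre sym\'etrique \`a gauche}, Ann. Inst. Fourier {\bf 29} (1979), 17--35.

\bibitem[Mi]{Mi} J. Milnor, {\it On fundamental groups of complete affinely flat manifolds}, Adv. Math. {\bf 25} (1977), 178--187.

\bibitem[Mz]{Mz} A. Mizuhara, {\it On a complete left symmetric algebra over a nilpotent Lie algebra}, Tensor (N.S.) {\bf 40} (1983), 144--148.

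\bibitem[R]{R} M. S. Raghunathan, {\it Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Sch]{Sch} J. Scheuneman, {\it Affine structures on three-step nilpotent Lie algebras}, Proc. Amer. Math. Soc. {\bf 46} (1974), 451--454.

\bibitem[Se]{Se} D. Segal, {\it The structure of complete left-symmetric algebras}, Math. Ann. {\bf 293} (1992), 569--578.

\bibitem[S]{S} J.-P. Serre, {\it Galois cohomology}, Springer, 1997.

\end{thebibliography}

\end{document}
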